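\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bg}{B^{0,\gamma}_{\infty,1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}
\title[Slightly supercritical 2D Boussinesq equations]
{The 2D Boussinesq equations with slightly supercritical velocities: a short proof and a gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chae and Wu stated a global existence and uniqueness theorem in $\Bg$ for the critically dissipative 2D Boussinesq equations whose Biot--Savart law carries the factor $(\log(I-\Delta))^\gamma$, $\gamma\ge0$. We give a short proof, free of paraproducts, of the whole theorem for $\gamma=0$, and of its analogue for multipliers satisfying an Osgood condition, such as a double logarithm. For $\gamma>0$ we prove uniqueness, global existence with the stated Lebesgue bounds, and the Besov bounds on a finite time interval. We do not obtain the global Besov bounds for $\gamma>0$. Their original proof rests on a transport estimate which we show to be false for every $\gamma>0$.
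\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the system
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
\p_t\omega+u\cdot\nabla\omega+\Lambda\omega=\p_1\theta,\\
u=\nabla^\perp\psi,\quad \Delta\psi=P(\Lambda)\omega,\\
\p_t\theta+u\cdot\nabla\theta=0
\end{array}
\right.
\end{equation}
on $\R^2$, with initial data $(\omega_0,\theta_0)$. Here $\Lambda=(-\Delta)^{1/2}$, $\nabla^\perp=(-\p_2,\p_1)$, and the main example of the multiplier is
\begin{equation}\label{log}
P(\Lambda)=(\log(I-\Delta))^\gamma,\qquad\gamma\ge0 .
\end{equation}

For $P=1$ these are the Boussinesq equations with critical viscosity and no thermal diffusion. With a full Laplacian in place of $\Lambda$, global regularity is due to Chae \cite{Ch} and to Hou and Li \cite{HL}. Hmidi, Keraani and Rousset \cite{HKR} settled the critical case by estimating $\omega-\p_1\Lambda^{-1}\theta$ instead of $\omega$. Chae and Wu \cite{CW} introduced \eqref{log} and adapted that method. Variants with thermal diffusion or weaker viscosity are studied in \cite{JPL,KRTW}, and \cite{LWXY} surveys recent work on fractional dissipation.

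The main theorem of \cite{CW} makes the following assertion for every $\gamma\ge0$. If $\omega_0\in L^2\cap L^q\cap\Bg$ for some $q>2$ and $\theta_0\in L^2\cap\Bg$, then there is a unique global solution such that, for all $T>0$,
\begin{equation}\label{class}
\omega\in L^\infty_T(L^2\cap L^q)\cap L^1_T\Bg,\qquad
\theta\in L^\infty_T(L^2\cap L^\infty)\cap L^1_T\Bg .
\end{equation}
The function spaces are recalled in the Appendix. We prove the following.

\begin{thm}\label{main}
Let $P$ be given by \eqref{log}, and let $\omega_0,\theta_0\in L^2\cap\Bg$.
\begin{enumerate}
\item[(a)] For any $T>0$ and $q>2$, at most one solution of \eqref{sys} satisfies \eqref{class}.
\item[(b)] There is a global solution with $\omega\in L^\infty_T L^p$ and $\theta\in L^\infty_T(L^2\cap L^\infty)$ for all $T>0$ and $2\le p<\infty$.
\item[(c)] This solution satisfies $\omega,\theta\in L^\infty_T\Bg$ for some $T>0$. If $\gamma=0$, it does so for every $T>0$. If $\gamma>0$ and $\eta=\|\theta_0\|_{L^2\cap\Bg}$ is small, one may take $T=c\,\eta^{-1/(1+\gamma)}$, where $c>0$ depends on $\gamma$ and $\omega_0$.
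\end{enumerate}
\end{thm}

For $\gamma=0$ the velocity is determined by $\omega$ only up to a constant vector, and uniqueness refers to the normalization in Section \ref{sec:u}. In this case Theorem \ref{main} is the full assertion of \cite{CW}.

\emph{For $\gamma>0$, Theorem \ref{main} falls short of that assertion, since the Besov bounds are not global in time.} The argument of \cite{CW} does not establish those bounds either. (We refer throughout to the arXiv version, the only one we have examined.) Put
\[
V(t)=\int_0^t\|\nabla u(s)\|_{L^\infty}\,ds .
\]
Lemma 4.5 of \cite{CW} claims that the $\Bg$ norm of a transported scalar grows at most linearly in $V$. The Gronwall argument for Theorem 4.4 there, and hence the main theorem, depends on this linearity. In Section \ref{sec:ex} we show by an explicit example that the lemma fails for every $\gamma>0$. The sharp growth is $(1+V)^{1+\gamma}$, which leads only to
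\[
V'\lesssim (1+V)^{1+\gamma}
\]
on bounded time intervals, and this inequality allows blow-up. We do not know whether the assertion of \cite{CW} itself is true for $\gamma>0$. Its Lemma 4.5 would immediately give global regularity for the 2D Euler equation modified by \eqref{log}, whereas the results known to us for that equation \cite{CCW,El} stop at the double logarithm.

Up to that same threshold the assertion does hold. Let $w:[0,\infty)\to[1,\infty)$ be continuous and nondecreasing, let $P$ be real and smooth on $(0,\infty)$, and assume
\begin{equation}\label{hyp}
w(2r)\le Cw(r),\qquad |r^nP^{(n)}(r)|\le C_n\,w(\log_2^+r)\quad(n\ge0).
\end{equation}
With $w_j=w(\max\{j,0\})$, let $E$ be the space with norm
\[
\|f\|_E=\|f\|_{L^2}+\sum_{j\in\Z}w_j\|\Delta_jf\|_{L^\infty}.
\]
The multiplier \eqref{log} corresponds to $w(r)=(1+r)^\gamma$ and $E=L^2\cap\Bg$.

\begin{thm}\label{osg}
Assume \eqref{hyp} and
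\begin{equation}\label{O}
\int_0^\infty\frac{dr}{(1+r)w(r)}=\infty .
\end{equation}
For any $\omega_0,\theta_0\in E$, the system \eqref{sys} has a unique global solution with $\omega,\theta\in L^\infty_TE$ for all $T>0$. In particular, this applies to $P(\Lambda)=(\log(1+\log(I-\Delta)))^\gamma$ with $0\le\gamma\le1$ and $w(r)=(\log(e+r))^\gamma$.
\end{thm}

The proof is shorter than those of \cite{HKR,CW} in three places.
\begin{itemize}
\item The Riesz commutator is written as a double integral and absorbed pointwise by the dissipation. This bounds $\omega$ in every $L^p$ at once, with no bootstrap from $L^2$ and no Besov commutator estimates.
\item The Besov bound comes from the maximum principle for the dyadic blocks of $\omega$ itself. No smoothing estimate for the combined quantity is needed.
\item Uniqueness follows from the same maximum principle and a comparison of flows, without a velocity equation or a pressure.
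\end{itemize}

Several ideas are borrowed. The combined quantity is that of \cite{HKR}, and a version with modified low frequencies also appears in \cite{LWXY}. The use of the singular integral form of $\Lambda$ follows \cite{CC,CV}. The frequency localized maximum principle is due to Wang and Zhang \cite{WZ}, and our proof uses a kernel comparison in the spirit of Li \cite{Li}. Lemma \ref{vishik} is Vishik's argument \cite{Vi} with a weight; see also \cite{HK}. The uniqueness proof combines a Lagrangian comparison, as in Loeper \cite{Lo}, with Yudovich's device \cite{Yu} of sending a parameter to infinity.

Section \ref{sec:u} describes the velocity field. Section \ref{sec:Lp} contains the $L^p$ bound, Section \ref{sec:B} the Besov bounds and existence, and Section \ref{sec:uniq} uniqueness. The counterexample is in Section \ref{sec:ex}. We assume \eqref{hyp} throughout, and write $f_j=\Delta_jf$, $\|\cdot\|_p=\|\cdot\|_{L^p}$ and $\jb{x}=(1+|x|^2)^{1/2}$.

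\section{The velocity field}\label{sec:u}

Let $K_j$ be the kernel of $\nabla^\perp\Delta^{-1}P(\Lambda)\Delta_j$, and let $\Gamma_j(z)=4^j\jb{2^jz}^{-3}$. By \eqref{hyp} and scaling,
\begin{equation}\label{K}
|K_j|+2^{-j}|\nabla K_j|\lesssim w_j2^{-j}\,\Gamma_j,\qquad
K_j*\omega=(K_{j-1}+K_j+K_{j+1})*\omega_j .
\end{equation}
We define the velocity by
\begin{equation}\label{U}
u=\sum_{j\in\Z}u_{[j]},\qquad u_{[j]}(x)=(K_j*\omega)(x)-(K_j*\omega)(0).
\end{equation}

\begin{lemma}\label{vel}
Let $2<q<\infty$, $\alpha=\frac12-\frac1q$ and $\omega\in L^2\cap L^q$. The series \eqref{U} converges locally uniformly, and
\begin{align}
\|\nabla u\|_\infty&\lesssim\|\omega\|_E,\label{u1}\\
\|u(\cdot+h)-u\|_\infty&\lesssim|h|^\alpha\|\omega\|_{L^2\cap L^q},\label{u2}\\
\|u(\cdot+h)-u\|_p&\lesssim(|h|^{3/4}+|h|)\|\omega\|_p\qquad(2\le p\le q).\label{u3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{K}, for $1\le p\le\infty$,
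\begin{equation}\label{uj}
\|u_{[j]}(\cdot+h)-u_{[j]}\|_p\lesssim w_j\min\{2^{-j},|h|\}\,\|\omega_j\|_p .
\end{equation}
This gives \eqref{u1}. For $p=\infty$, Bernstein's inequality bounds the right side by $Cw_j2^{-\alpha|j|}|h|^\alpha\|\omega\|_{L^2\cap L^q}$, which gives the convergence and \eqref{u2}. For \eqref{u3}, use $\min\{2^{-j},|h|\}\le2^{-j/4}|h|^{3/4}$ when $j\ge0$. The gradient of $\sum_{j<0}u_{[j]}$ is bounded in $L^p$ by $C\|\omega\|_p$, by Mikhlin's theorem.
\end{proof}

A \emph{solution} is a pair $\omega\in L^\infty_T(L^2\cap L^q)$, $\theta\in L^\infty_T(L^2\cap L^\infty)$, for some $2<q<\infty$, which is weakly continuous in $L^2$ and satisfies \eqref{sys} in the sense of distributions. The transport terms are taken in divergence form, with $u$ given by \eqref{U}. We call a solution \emph{Lipschitz} if $V(T)<\infty$. By \eqref{u1}, this holds in the class \eqref{class}.

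The normalization $u(0,t)=0$ is only a choice of frame. Suppose that a Lipschitz solution is driven by $u+c(t)$ instead, and let $a(t)$ be the trajectory issuing from the origin. Then $(\omega,\theta)(x+a(t),t)$ is a solution in the above sense. When $\gamma>0$ in \eqref{log}, the series $\sum_jK_j*\omega$ converges without subtraction and defines the usual velocity. The solution with that velocity is recovered from the normalized one as $(\omega,\theta)(x-a(t),t)$, where $a(0)=0$ and $a'=\sum_j(K_j*\omega)(0,t)$. So existence and uniqueness transfer between the two conventions.

\section{Global bound for $\|\omega\|_{L^p}$}\label{sec:Lp}

This section treats regularized solutions. Replace $P(\Lambda)$ by $P(\Lambda)\sum_{|j|\le n}\Delta_j$, which satisfies \eqref{hyp} uniformly in $n$, and replace the data by $(S_n\omega_0,S_n\theta_0)$. The map $\omega\mapsto u=\sum_{|j|\le n}K_j*\omega$ is bounded from $L^2$ to every $H^m$, and for given $u$ the system is linear and triangular. The usual Picard iteration, which contracts in $L^2\times H^1$, gives a local solution lying in every $H^m$. It continues as long as $\|\omega\|_2$ stays bounded. The next theorem therefore makes it global.

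\begin{thm}\label{Lp}
Let $p\ge2$ be an even integer and $\varepsilon=\|\theta_0\|_2+\|\theta_0\|_\infty$. The regularized solutions satisfy, uniformly in $n$,
\[
\|\omega(t)\|_p\le C_p\big(\|\omega_0\|_p+\varepsilon(1+t)\big)e^{C_p\varepsilon^2t}.
\]
\end{thm}

\begin{proof}
Transport gives $\|\theta(t)\|_r\lesssim\varepsilon$ for $2\le r\le\infty$. Let $\mathcal R=\p_1(I-\Delta)^{-1/2}$, which is bounded on $L^p$, and set $G=\omega-\mathcal R\theta$. Then
\begin{equation}\label{G}
\p_tG+u\cdot\nabla G+\Lambda G=[\mathcal R,u\cdot\nabla]\theta+F,\qquad F=(\p_1-\Lambda\mathcal R)\theta .
\end{equation}
The symbol of $\p_1-\Lambda\mathcal R$ is $O(\jb{\xi}^{-1})$, so $\|F\|_p\lesssim\|F\|_{H^1}\lesssim\varepsilon$.

Write $\delta f=f(y)-f(x)$. The kernel of $(I-\Delta)^{-1/2}$ is $g(z)=e^{-|z|}/(2\pi|z|)$. Since $\delta u\cdot\nabla f(y)=\dv_y(\delta u\,\delta f)$, an integration by parts gives, for smooth $f$,
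\begin{equation}\label{comm}
[\mathcal R,u\cdot\nabla]f(x)=\int(\nabla\p_1g)(x-y)\cdot\delta u\;\delta f\,dy,
\qquad|\nabla\p_1g(z)|\lesssim\frac{e^{-|z|/2}}{|z|^3}.
\end{equation}

We test \eqref{G} with $\varphi=G^{p-1}$. By the mean value theorem, $\delta\varphi=Q\,\delta G$ with $0\le Q\lesssim G(x)^{p-2}+G(y)^{p-2}$. By \eqref{Lam}, the dissipation is
\[
D=\int\varphi\,\Lambda G=\frac1{4\pi}\iint\frac{Q\,|\delta G|^2}{|x-y|^3}\,dx\,dy .
\]
The commutator $[\mathcal R,u\cdot\nabla]$ is skew-adjoint, so we may move it onto $\varphi$. Then \eqref{comm}, Young's inequality and H\"older's inequality give
\begin{align*}
\Big|\int\varphi\,[\mathcal R,u\cdot\nabla]\theta\Big|
&\le C\varepsilon\iint e^{-|x-y|/2}\,\frac{Q\,|\delta u|\,|\delta G|}{|x-y|^3}\,dx\,dy\\
&\le D+C\varepsilon^2\|G\|_p^{p-2}\int e^{-|h|}\,\frac{\|u(\cdot+h)-u\|_p^2}{|h|^3}\,dh .
\end{align*}
By \eqref{u3}, the last integral is at most $C\|\omega\|_p^2\lesssim(\|G\|_p+\varepsilon)^2$. Hence $\mathcal E=(\|G\|_p^p+\varepsilon^p)^{1/p}$ obeys $\mathcal E'\le C\varepsilon^2\mathcal E+C\varepsilon$, and the theorem follows from Gronwall's inequality.
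\end{proof}

\section{Besov bounds and existence}\label{sec:B}

\subsection{Bounds for $\|\omega\|_E$ and $\|\theta\|_E$}

An $L^q$ bound on the vorticity, for any $q>2$, reduces the Besov norms to the growth of $V$.

\begin{thm}\label{Bes}
Let $(\omega,\theta)$ be a Lipschitz solution on $[0,T]$ with data in $E$, and suppose that $\|\omega(t)\|_{L^2\cap L^q}\le M$. Then, for all $t\le T$,
\[
\|\omega(t)\|_E+\|\theta(t)\|_E\le b(M)+C\|\omega_0\|_E+C\|\theta_0\|_E\,(1+V(t))\,w(V(t)).
\]
The nondecreasing function $b$ and the constant $C$ depend only on $q$, $w$ and the constants in \eqref{hyp}.
\end{thm}

We need two lemmas. The first is the corrected form of \cite[Lemma 4.5]{CW} for the transport equation.

\begin{lemma}\label{vishik}
If $\theta_0\in E$ is transported by a divergence-free field $u\in L^1_T\mathrm{Lip}$, then
\[
\sum_{j\in\Z}w_j\sup_{s\le t}\|\theta_j(s)\|_\infty\lesssim\|\theta_0\|_E\,(1+V(t))\,w(V(t)).
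\]
\end{lemma}

\begin{proof}
Let $X$ be the flow at a time $s\le t$, and write $V=V(t)$. The map $X$ preserves area, and $X^{\pm1}$ have Lipschitz constants at most $e^V$. With $f_k=\Delta_k\theta_0$ and $a_k=\|f_k\|_\infty$, we have $\theta=\sum_kf_k\circ X^{-1}$. We claim that
\[
\|\Delta_j(f_k\circ X^{-1})\|_\infty\lesssim a_k\min\{1,e^V2^{-|j-k|}\}.
\]
The bound by $a_k$ is clear. For $j\ge k$, use $\int\Phi_j=0$ and $\|\nabla(f_k\circ X^{-1})\|_\infty\lesssim e^V2^ka_k$. For $j<k$, write $f_k=\dv F_k$ with $\|F_k\|_\infty\lesssim2^{-k}a_k$, and integrate by parts in
\[
\Delta_j(f_k\circ X^{-1})(x)=\int\Phi_j(x-X(y))f_k(y)\,dy .
\]
This proves the claim. By \eqref{w}, the sum in the lemma is now at most
\[
C\sum_kw_ka_k\sum_{m\ge0}w(m)\min\{1,e^V2^{-m}\}.
\]
Splitting the inner sum at $m=\lceil V/\log2\rceil$ and using \eqref{w} again bounds it by $C(1+V)w(V)$.
\end{proof}

The second lemma is a maximum principle for one dyadic block. Its weight lets us handle unbounded velocities. For $j\in\Z$ and $R\ge\max\{1,2^{-j}\}$, set $\mu(x)=(R^2+|x|^2)^{1/4}$. Then
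\begin{equation}\label{mu}
\mu(y)\le\mu(x)\big(1+|2^j(x-y)|^{1/2}\big),\qquad\text{so that}\qquad\Gamma_j*\mu\lesssim\mu .
\end{equation}

\begin{lemma}\label{max}
Let $u$ and $g$ be continuous in $x$, with $|u|\le A\jb{x}^{1/2}$. Let $f\in L^\infty_TL^2$ have spectrum in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$, and let $(|\p_tf|+|\nabla\p_tf|)/\jb{x}^{1/2}$ be bounded. If $\p_tf+u\cdot\nabla f+\Lambda f=g$, then
\[
\Big\|\frac{f(t)}\mu\Big\|_\infty\le e^{-\lambda t}\Big\|\frac{f(0)}\mu\Big\|_\infty+\int_0^te^{-\lambda(t-s)}\Big\|\frac{g(s)}\mu\Big\|_\infty ds,
\]
where $\lambda=c2^j-C(1+A)R^{-1/2}$ and $c,C>0$ are absolute constants. The same inequality holds with $\mu=1$ and $\lambda=c2^j$.
\end{lemma}

\begin{proof}
The function $m(t)=\|f(t)/\mu\|_\infty$ is Lipschitz. For almost every $t$, it is differentiable and the equation holds classically at every $x$. Fix such a $t$. If $m(t)=0$, then $m'(t)=0$. Otherwise the supremum is attained, say $f(x_0)=m\mu(x_0)$ after a change of sign, and then $m'\mu(x_0)=\p_tf(x_0)$.

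Choose a Schwartz function $\phi\ge0$ of integral one with spectrum in $\{|\xi|<\frac12\}$, and let $\phi^j=4^j\phi(2^j\cdot)$. Then $\phi^j*f=0$ and $2^j\phi^j(z)\lesssim|z|^{-3}$. Also $\phi^j*\mu\gtrsim\mu$, by \eqref{mu}. The function $h=m\mu-f$ is nonnegative and vanishes at $x_0$. Hence $\nabla h(x_0)=0$ and
\[
-\Lambda h(x_0)=\frac1{2\pi}\int\frac{h(y)}{|x_0-y|^3}\,dy\gtrsim2^j(\phi^j*h)(x_0)\gtrsim2^jm\,\mu(x_0).
\]
Moreover, $|u\cdot\nabla\mu|+|\Lambda\mu|\lesssim1+A\le(1+A)R^{-1/2}\mu$. Evaluating the equation at $x_0$ gives $m'+\lambda m\le\|g/\mu\|_\infty$, which we integrate. For the last statement, multiply the resulting inequality by $R^{1/2}$ and let $R\to\infty$.
\end{proof}

By \eqref{u2} and the equation, the blocks $\omega_j$ of any solution have the regularity required in Lemma \ref{max}.

\begin{proof}[Proof of Theorem \ref{Bes}]
The bound for $\theta$ follows from Lemma \ref{vishik} and the conservation of $\|\theta\|_2$. Let $Y=\|\nabla u\|_\infty\in L^1(0,T)$. We have
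\[
\p_t\omega_j+u\cdot\nabla\omega_j+\Lambda\omega_j=\p_1\theta_j-[\Delta_j,u\cdot\nabla]\omega,
\]
where
\begin{equation}\label{cj}
[\Delta_j,u\cdot\nabla]\omega(x)=\int\nabla\Phi_j(x-y)\cdot(u(y)-u(x))\,\omega(y)\,dy .
\end{equation}
By H\"older's inequality, \eqref{cj} is at most $C2^{2j/q}MY$. Lemma \ref{max} gives
\[
\|\omega_j(t)\|_\infty\le\|\Delta_j\omega_0\|_\infty+C\sup_{s\le t}\|\theta_j(s)\|_\infty+CM2^{2j/q}\int_0^te^{-c2^j(t-s)}Y(s)\,ds .
\]
Use this for $j\ge J$, where $J\ge0$ is chosen below, and use $\|\omega_j\|_\infty\lesssim2^jM$ for $j<J$. Summing and applying Lemma \ref{vishik}, we get
\begin{equation}\label{volt}
\|\omega(t)\|_E\le H(t)+\int_0^t\kappa(t-s)Y(s)\,ds,
\end{equation}
where
\begin{align*}
H(t)&=Cw_J2^JM+\|\omega_0\|_E+C\|\theta_0\|_E(1+V(t))w(V(t)),\\
\kappa(s)&=CM\sum_{j\ge J}w_j2^{2j/q}e^{-c2^js}.
\end{align*}
By \eqref{u1}, $Y\le C_1\|\omega\|_E$. Since $q>2$, we can choose $J=J(M)$ so that $C_1\|\kappa\|_{L^1(0,\infty)}\le\frac12$. On $(0,t)$ we then have $Y\le C_1H(t)+C_1\kappa*Y$. Iterating this inequality leaves a remainder that tends to zero in $L^1$, so $Y\le2C_1H(t)$ almost everywhere on $(0,t)$. Now \eqref{volt} gives $\|\omega(t)\|_E\le2H(t)$.
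\end{proof}

\subsection{Existence}

We now prove Theorems \ref{main} and \ref{osg}, apart from uniqueness. Let $(\omega^n,\theta^n)$ be the regularized solutions, translated so that $u^n(0,t)=0$.

By Theorem \ref{Lp}, $\omega^n$ is bounded in $L^\infty_TL^p$ for all $T$ and $2\le p<\infty$. Also $\theta^n$ is bounded in $L^2\cap L^\infty$, and \eqref{u2} gives $|u^n|\le C(T)|x|^{1/4}$. The equations show that the pairings of $\omega^n$ and $\theta^n$ with any test function are equi-Lipschitz in time. A subsequence therefore converges weakly in $L^2$, for every $t$, to a weakly continuous pair $(\omega,\theta)$.

Each term of \eqref{U} converges pointwise, and the proof of \eqref{u2} supplies a summable majorant. So $u^n\to u$ pointwise and in $L^2_{\rm loc}$, and we may pass to the limit in $u^n\omega^n$ and $u^n\theta^n$. This proves (b), for any $P$ satisfying \eqref{hyp}.

Next apply Theorem \ref{Bes} to $(\omega^n,\theta^n)$ with $q=4$. On $[0,T]$, by \eqref{u1},
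\begin{equation}\label{ode}
V_n'\le B(T)+C\|\theta_0\|_E(1+V_n)\,w(V_n),
\end{equation}
where $B$ is nondecreasing and independent of $n$. Hence
\[
\int_0^{V_n(T)}\frac{dr}{(1+r)w(r)}\le T\big(B(T)+C\|\theta_0\|_E\big).
\]
This bounds $V_n(T)$ uniformly in $n$ if $T$ is small. Under \eqref{O}, and in particular for $\gamma=0$, it does so for every $T$. Theorem \ref{Bes} and Fatou's lemma then give $\omega,\theta\in L^\infty_TE$.

Finally, let $w(r)=(1+r)^\gamma$ and $\eta=\|\theta_0\|_E\le1$. For $T\le1/\eta$, Theorem \ref{Lp} gives $B(T)\le B_0$, where $B_0\ge1$ depends only on $\gamma$ and $\omega_0$. By \eqref{ode}, $V_n\le2B_0t$ as long as $C\eta(1+V_n)^{1+\gamma}\le1$. If $c$ and $\eta$ are small, this condition persists until $t=c\,\eta^{-1/(1+\gamma)}$. This completes the proof of (c). \qed

\section{Uniqueness}\label{sec:uniq}

The following theorem contains the remaining assertions of Theorems \ref{main} and \ref{osg}. It does not require \eqref{O}.

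\begin{thm}
Two Lipschitz solutions $(\omega^{(1)},\theta^{(1)})$ and $(\omega^{(2)},\theta^{(2)})$ on $[0,T]$ with the same data in $E$ coincide.
\end{thm}

\begin{proof}
By Theorem \ref{Bes}, both solutions are bounded in $E$ on $[0,T]$. Constants below may depend on these bounds and on $T$. It suffices to prove equality on an interval $[0,\tau]$ whose length depends only on such constants, since the argument can then be repeated.

Let $\omega,\theta,u$ denote the differences. Let $v$ be the field obtained from $\omega$ by \eqref{U} with $P=1$, so that $\nabla^\perp\cdot v=\omega$. Set
\[
Z(t)=\sup_x\frac{|u(x,t)|+|v(x,t)|}{\jb{x}^{1/2}},\qquad\rho(t)=\int_0^tZ(s)\,ds .
\]
The function $Z$ is bounded, by \eqref{u2}. Let $\mu_j$ be the weight $\mu$ with $R=\max\{1,2^{-j}\}$, and put $|f|_j=\|f/\mu_j\|_\infty$. Note that $\jb{x}^{1/2}\le\mu_j$.

\emph{The temperature.} The flows $X_1,X_2$ fix the origin and are bi-Lipschitz, so $\jb{X_i(y)}\approx\jb{y}$. Gronwall's inequality gives
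\[
|X_1(y)-X_2(y)|\lesssim\rho\jb{y}^{1/2},\qquad\text{hence}\qquad|X_1^{-1}(x)-X_2^{-1}(x)|\lesssim\rho\jb{x}^{1/2}.
\]
With $f_k$ and $a_k$ as in Lemma \ref{vishik}, write $\theta=\sum_kd_k$, where $d_k=f_k\circ X_1^{-1}-f_k\circ X_2^{-1}$. The second flow estimate and \eqref{mu} give $|\Delta_jd_k|_j\lesssim2^ka_k\rho$. We also have
\[
\Delta_jd_k(x)=\int\big[\Phi_j(x-X_1(y))-\Phi_j(x-X_2(y))\big]f_k(y)\,dy
\]
and $|\Phi_j(z)-\Phi_j(z')|\lesssim2^j|z-z'|(\Gamma_j(z)+\Gamma_j(z'))$. The first flow estimate, a change of variables and \eqref{mu} thus give $|\Delta_jd_k|_j\lesssim2^ja_k\rho$. By \eqref{w}, $w_j\min\{1,2^{k-j}\}\lesssim w_k$. Therefore
\begin{equation}\label{dth}
w_j2^{-j}|\theta_j|_j\lesssim\rho\sum_kw_ka_k\lesssim\rho\qquad(j\in\Z).
\end{equation}

\emph{The vorticity.} The blocks of $\omega$ solve
\[
\p_t\omega_j+u^{(2)}\cdot\nabla\omega_j+\Lambda\omega_j=\p_1\theta_j-\Delta_j\dv(u\,\omega^{(1)})-[\Delta_j,u^{(2)}\cdot\nabla]\omega .
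\]
We bound the right side in the norm $|\cdot|_j$, using \eqref{mu}. The first term is at most $C2^j|\theta_j|_j$. The second is at most $C2^jZ$, since $\omega^{(1)}$ is bounded. In the third, substitute $\omega=\nabla^\perp\cdot v$ into \eqref{cj} and integrate by parts. The resulting kernel is at most $C2^j\|\nabla u^{(2)}\|_\infty\Gamma_j(x-y)$, so this term is also at most $C2^jZ$. Lemma \ref{max} and \eqref{dth} yield
\begin{equation}\label{dom}
w_j2^{-j}|\omega_j(t)|_j\lesssim\rho(t)+w_j\int_0^te^{-c2^j(t-s)}Z(s)\,ds .
\end{equation}
For $j<0$ the right side is at most $C\rho(t)$.

\emph{The velocity.} By \eqref{K} and \eqref{mu},
\[
|K_j*\omega|+2^{-j}|\nabla K_j*\omega|\lesssim w_j2^{-j}|\omega_j|_j\,\mu_j .
\]
If $j\ge0$ or $|x|\ge2^{-j}$, then $\mu_j(0)\le\mu_j(x)\lesssim\jb{x}^{1/2}$. In the remaining case we use the gradient bound on the segment from $0$ to $x$, where $\mu_j\lesssim2^{-j/2}$. Either way,
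\[
|u_{[j]}(x)|\lesssim w_j2^{-j}|\omega_j|_j\,\jb{x}^{1/2}.
\]
On the other hand, \eqref{uj} and the bound on $\|\omega\|_E$ give $|u_{[j]}(x)|\lesssim2^{-|j|/2}|x|^{1/2}$. Both estimates hold for $v$ as well. Use the first for $|j|\le N$ and the second for $|j|>N$. By \eqref{dom}, for every $N\ge1$,
\[
Z(t)\le CN\rho(t)+C\int_0^t\kappa_0(t-s)Z(s)\,ds+C2^{-N/2},
\]
where $\kappa_0(s)=\sum_{j\ge0}w_je^{-c2^js}$ is integrable on $(0,\infty)$.

Choose $\tau\le1$ with $C\int_0^\tau\kappa_0\le\frac12$ and $4C\tau<\log2$. Integrating in time, we find for $t\le\tau$ that
\[
\rho(t)\le2CN\int_0^t\rho(s)\,ds+2C\,2^{-N/2}.
\]
So $\rho(\tau)\le2C\,2^{-N/2}e^{2CN\tau}$, which tends to zero as $N\to\infty$. Thus $\rho=0$ on $[0,\tau]$, and \eqref{dth} and \eqref{dom} give $\theta=\omega=0$ there.
\end{proof}

\section{Failure of the linear transport bound}\label{sec:ex}

In the case of $L^\infty$ and zero forcing, Lemma 4.5 of \cite{CW} asserts that
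\begin{equation}\label{false}
\|\theta(t)\|_{\Bg}\le C\|\theta_0\|_{\Bg}(1+V(t))
\end{equation}
for solutions of $\p_t\theta+u\cdot\nabla\theta+\nu\Lambda\theta=0$. It is stated there with $\nu=1$ and $C=1$, and applied with $\nu=0$.

\begin{prop}
There are $\theta_0\in C_c^\infty(\R^2)$ and a steady divergence-free $u\in C_c^\infty(\R^2)$ such that the solution with $\nu=0$ satisfies
\[
\|\theta(t)\|_{\Bg}\ge c_\gamma\,t^{1+\gamma}
\]
for every $\gamma\ge0$ and all large $t$. For $\gamma>0$, no constant $C$ makes \eqref{false} valid, either for $\nu=0$ or for $\nu=1$.
\end{prop}

\begin{proof}
Let $\zeta\in C_c^\infty$ equal $1$ near $\mathcal Q=[-\pi,\pi]\times[-1,1]$, and take
\[
\theta_0=x_1\zeta,\qquad u=\nabla^\perp(\zeta\,x_2\sin x_1).
\]
On $\mathcal Q$ we have $u=(-\sin x_1,\;x_2\cos x_1)$. Let $|x|\le\frac12e^{-t/2}$ and $\beta=\tan(x_1/2)$. The backward trajectory from $x$ is
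\[
y_1(s)=2\arctan(e^s\beta),\qquad y_2(s)=x_2\,\frac{e^{-s}+e^s\beta^2}{1+\beta^2}\qquad(0\le s\le t).
\]
Indeed, this curve solves $y'=(\sin y_1,-y_2\cos y_1)$, and it stays in $\mathcal Q$ because $|y_2|\le|x_2|(1+e^tx_1^2)\le1$. Consequently
\[
\theta(x,t)=2\arctan\big(e^t\tan(x_1/2)\big)\qquad\text{for }|x|\le\tfrac12e^{-t/2}.
\]

Now let $t\to\infty$, with $j$ any integer such that $e^{2t/3}\le2^j\le e^{5t/6}$. The functions $\theta(2^{-j}z,t)$ are uniformly bounded and converge to $\pi\operatorname{sign}z_1$ for $z_1\ne0$. By dominated convergence,
\[
(\Delta_j\theta)(2^{-j}z,t)\longrightarrow\pi\,(\Phi_0*\operatorname{sign}z_1)(z).
\]
The limit is not identically zero, since the spectrum of $\operatorname{sign}z_1$ is the whole $\xi_1$-axis. So $\|\Delta_j\theta(t)\|_\infty\ge c>0$ for all these $j$ once $t$ is large. There are at least $ct$ of them, each of weight $(1+j)^\gamma\gtrsim t^\gamma$. This proves the lower bound. As $V(t)=t\|\nabla u\|_\infty$, it contradicts \eqref{false} for $\nu=0$.

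For $\nu=1$, let $\theta^A$ be the solution with velocity $Au$, and evaluate it at time $t/A$. The value of $V$ is still $t\|\nabla u\|_\infty$. The function $\theta^A(\cdot,t/A)$ solves the equation with velocity $u$ and $\nu=1/A$, so the energy inequality gives
\[
\|\theta^A(t/A)-\theta(t)\|_2\le\frac1A\int_0^t\|\Lambda\theta(s)\|_2\,ds\longrightarrow0\qquad(A\to\infty).
\]
Each dyadic block thus converges uniformly. By Fatou's lemma, \eqref{false} for $\nu=1$ would imply \eqref{false} for $\theta$, which is impossible.
\end{proof}

The faulty step in \cite{CW} is the estimate of the near-diagonal sum, called $J_2$ in the proof of Lemma 4.5. The quantity $\sum_{|j-k|<N}(1+|j|)^\gamma$ has size $N(1+|k|+N)^\gamma$, not $N(1+|k|)^\gamma$, and $N$ is later taken comparable to $V$. The proposition shows that the extra factor $w(V)=(1+V)^\gamma$ in Lemma \ref{vishik} cannot be removed. A proof of the global Besov bound for $\gamma>0$ would therefore have to use more about $u$ than its Lipschitz norm.

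\appendix
\section{Besov spaces and standard facts}

Let $\Phi_0$ be a radial Schwartz function with spectrum in $\{\frac12\le|\xi|\le2\}$, such that the functions $\Phi_j=4^j\Phi_0(2^j\cdot)$ satisfy $\sum_{j\in\Z}\widehat\Phi_j(\xi)=1$ for $\xi\ne0$. Set $\Delta_jf=\Phi_j*f$ and $S_n=I-\sum_{j\ge n}\Delta_j$. The norm of $\Bg$ is
\[
\|f\|_{\Bg}=\|S_0f\|_\infty+\sum_{j\ge0}(1+j)^\gamma\|\Delta_jf\|_\infty .
\]
Bernstein's inequality (see \cite{BCD}) reads
\[
\|\nabla^m\Delta_jf\|_\infty\lesssim2^{j(m+2/p)}\|\Delta_jf\|_p\qquad(1\le p\le\infty).
\]
It shows that $E=L^2\cap\Bg$, with equivalent norms, when $w(r)=(1+r)^\gamma$. For any $w$ we have $E\subset L^2\cap L^\infty$, and the $S_n$ are uniformly bounded on $E$ and on $L^p$.

The doubling condition in \eqref{hyp} implies that $w$ grows at most polynomially, and that
\begin{equation}\label{w}
w(r+s)\lesssim w(r)\,w(s),\qquad w_j\lesssim w_k\,w(|j-k|).
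\end{equation}
Finally, we use the representation (see \cite{CC})
\begin{equation}\label{Lam}
\Lambda f(x)=\frac1{2\pi}\,\mathrm{p.v.}\!\int\frac{f(x)-f(y)}{|x-y|^3}\,dy,
\end{equation}
which also defines $\Lambda$ on smooth functions growing like $|x|^{1/2}$.

\end{document}
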